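\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\iso}{\mathrm{iso}}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\size}{Size}
\DeclareMathOperator{\diam}{Diam}
\numberwithin{equation}{section}

\begin{document}

\title{Isotropic cylinders and the quantitative $h$-principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Buhovsky--Opshtein quantitative $h$-principle for subcritical isotropic discs. The discs are joined by two embedded isotropic cylinders, and an explicit Hamiltonian with short trajectories slides the disc along each cylinder.
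\end{abstract}

\section{Introduction}

By Gromov's $h$-principle, a homotopy between two subcritical isotropic discs can be approximated by an isotropic isotopy. This isotopy extends to a Hamiltonian one, but the extension may carry points near the disc very far, even when the disc itself hardly moves. Constructions in $\cc^0$-symplectic geometry require control on \emph{all} trajectories. Statements that give such control are called quantitative $h$-principles. Buhovsky and Opshtein introduced them for symplectic $2$-discs \cite{BO16}, and a version for curves enters the $\cc^0$ counterexample to the Arnold conjecture \cite{BHS18}.

This note gives a new proof of the main result of \cite{BO22}, which is used there to map a symplectic disc to an isotropic one by a symplectic homeomorphism of $\C^3$.

\begin{thm}[Buhovsky--Opshtein]\label{thm:main}
Let $k<n$, and let $u_0,u_1$ be isotropic embeddings of the closed disc $D^k$ into an open set $V\subset\C^n$. Suppose that they are joined by a homotopy $F:D^k\times[0,1]\to V$ all of whose tracks $F(\{x\}\times[0,1])$ have diameter less than $\eps$.

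Then $u_1=\Psi^1\circ u_0$ for some Hamiltonian isotopy $(\Psi^s)_{s\in[0,1]}$ with compact support in $V$, all of whose trajectories have diameter less than $2\eps$.
\end{thm}

The proof in \cite{BO22} runs an induction over the skeleta of a fine grid in $D^k$. It applies the parametric $h$-principle for isotropic embeddings on every cell, and keeps track of supports, of homotopy classes of framings, and of the actions of the edges. Stoki\'c's proof of the contact analogue \cite{St22} uses the same scheme.

The proof below has no grid and no induction. Since $k+1\leq n$, there is room to make the \emph{whole cylinder} $F$ isotropic, and not only its slices. Near an embedded isotropic cylinder, the motion along the tracks is generated by a Darboux coordinate $y$ that vanishes on the cylinder. The function $\delta\sin(y/\delta)$ induces the same motion on the cylinder. As it is uniformly small, cutting it off causes almost no drift across the tracks. In general the cylinder has finitely many double points, and we cut it into two embedded halves. Each half costs $\eps$.

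Besides Moser's method and Sard's theorem, the only input is one application of the classical $h$-principle for isotropic \emph{immersions}, without parameters. That result says nothing about embeddings or ambient isotopies. The control on trajectories comes from the formula above.

Section \ref{sec:standard} recalls the two standard facts that we use, and section \ref{sec:proof} proves theorem \ref{thm:main}. The variant relative to $\partial D^k$, mentioned in a comment in \cite{BO22}, is not discussed here.

\paragraph{Credits:} Making the discs disjoint by a small translation, and then working near an embedded homotopy, are steps taken from \cite{BO16,BO22}. There the homotopy is only smoothly embedded, and the factor $2$ also comes from its double points \cite[lemma A.1]{BO16}. It is a familiar device in Hofer geometry to compose a Hamiltonian that vanishes on a given set with a function of one variable; see for instance \cite[section 2]{Us14}.

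\paragraph{Conventions and Notations}
\begin{itemize}
\item On $\C^n$ we use $\om=\sum dx_j\wedge dy_j=d\lambda$. The Hamiltonian vector field of $H$ is given by $\om(X_H,\cdot)=dH$, and its flow is $\phi_H^s$.
\item We write $x=(x_1,\dots,x_k)$, $t=x_{k+1}$ and $y=y_{k+1}$, so that $X_y=\partial_t$. We put $D:=D^k$ and
$$
Q:=D\times[0,1]\subset\R^{k+1}\subset\R^n\subset\C^n,\qquad A:=D\times\{0,1\}.
$$
A map on $D$ or $Q$ is smooth if it extends smoothly to a neighbourhood.
\item $\op(K)$ denotes an unspecified open neighbourhood of $K$.
\item The \emph{size} of a map $\Phi:Q\to\C^n$ is $\size\Phi:=\max_x\diam\Phi(\{x\}\times[0,1])$. It is continuous for the $\cc^0$-topology. We say that $\Phi$ goes \emph{from} $\Phi(\cdot,0)$ \emph{to} $\Phi(\cdot,1)$.
\item The size of a compactly supported isotopy $(\Psi^s)_{s\in[0,1]}$ is the largest diameter of a trajectory. It is subadditive under concatenation.
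\end{itemize}

\section{Quantitative $h$-principle via isotropic cylinders}

\subsection{Standard facts on isotropic immersions}\label{sec:standard}

We state the $h$-principle in its contact form, in which the relative version carries no condition on actions. See \cite{Gr86}, \cite[chapters 14 and 16]{EM02} or \cite[section 7.2]{CE12}.

\begin{theorem}[Gromov's relative $\cc^0$-dense $h$-principle for isotropic immersions]\label{thm:gromov}
Let $(M^{2n+1},\xi=\ker\alpha)$ be a contact manifold, $\Lambda$ a manifold of dimension at most $n$, and $B\subset\Lambda$ a closed subset. Let $g:\Lambda\to M$ be a continuous map, covered by a fibrewise injective bundle map $G:T\Lambda\to\xi$ with $d\alpha$-isotropic image. Suppose that on $\op(B)$ the map $g$ is smooth and $G=dg$. Then $g$ can be approximated, uniformly on compact sets, by immersions that are tangent to $\xi$ and agree with $g$ on $B$.
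\end{theorem}

The second fact is a case of Weinstein's isotropic neighbourhood theorem. We recall the argument because our domains have boundary.

\begin{lemma}\label{le:nbd}
Let $K$ be $D$ or $Q$. Every isotropic immersion $f:K\to\C^n$ extends to a symplectic immersion $E$ of a neighbourhood of $K$ in $\C^n$. If $f$ is injective, $E$ can be taken to be an embedding.
\end{lemma}

\begin{proof}
Since $K$ is contractible, the isotropic frame $df$ can be completed to a symplectic frame, smoothly over $K$. Hence $f$ extends to a map $E'$ on a convex neighbourhood of $K$ in $\C^n$ such that $\sigma:=E'^*\om-\om$ vanishes at every point of $K$. Let $\gamma$ be the radial primitive of $\sigma$ centred at a point of $K$. As $K$ is convex, $\gamma$ also vanishes at every point of $K$. So Moser's vector field $Y_s$, given by $(\om+s\sigma)(Y_s,\cdot)=-\gamma$, is defined near $K$ and vanishes on $K$. Its time-one map $\psi$ is defined near $K$, fixes $K$ pointwise, and satisfies $\psi^*(\om+\sigma)=\om$. Take $E:=E'\circ\psi$. Finally, an immersion that is injective on a compact set is an embedding near that set.
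\end{proof}

\subsection{Proof of theorem \ref{thm:main}}\label{sec:proof}

We begin with the case where the homotopy is itself an isotropic embedding.

\begin{lemma}[Sliding along a cylinder]\label{le:slide}
Let $\Phi:Q\hra V$ be an isotropic embedding of size less than $\eps$. There is an autonomous Hamiltonian $H$ with compact support in $V$ such that $(\phi_H^s)_{s\in[0,1]}$ has size less than $\eps$ and $\phi^1_H\circ\Phi(\cdot,0)=\Phi(\cdot,1)$.
\end{lemma}

\begin{proof}
By lemma \ref{le:nbd}, $\Phi$ extends to a symplectic embedding $E:U\hra V$ of a neighbourhood $U$ of $Q$ in $\C^n$. Let $\pi:\C^n\to\R^k$ be the projection to the coordinates $x=(x_1,\dots,x_k)$. After shrinking $U$, there is $\rho>0$ such that
\begin{equation}\label{eq:fibres}
z,z'\in U,\quad|\pi(z)-\pi(z')|\leq\rho\quad\Longrightarrow\quad|E(z)-E(z')|<\eps.
\end{equation}
Otherwise, letting $U$ shrink to $Q$ and $\rho$ tend to $0$, we would find in the limit two points of one segment $\{x\}\times[0,1]$ whose images under $\Phi$ are at distance at least $\eps$.

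Fix a smooth function $\beta:U\to[0,1]$ with compact support, equal to $1$ near $Q$. Then choose $\delta>0$ with $\delta\max|X_\beta|\leq\rho$, and put
$$
h:=\delta\sin(y/\delta)\,\beta,\qquad\text{so that}\qquad
X_h=\beta\cos(y/\delta)\,\partial_t+\delta\sin(y/\delta)\,X_\beta .
$$
On $Q$ we have $y=0$ and $\beta=1$, hence $X_h=\partial_t$. Thus $\phi_h^1(x,0)=(x,1)$ for $x\in D$. Since $d\pi(\partial_t)=0$, we also have $|d\pi(X_h)|\leq\rho$ on all of $U$. Therefore (\ref{eq:fibres}) applies to any two points of a trajectory $\{\phi_h^s(z)\}_{s\in[0,1]}$. The function $H:=h\circ E^{-1}$, extended by zero, has the required properties.
\end{proof}

The next statement says that two such cylinders are enough.

\begin{prop}\label{prop:two}
In the setting of theorem \ref{thm:main}, suppose that $u_0(D)\cap u_1(D)=\emptyset$. Then there are isotropic embeddings $\Phi^-,\Phi^+:Q\hra V$, each of size less than $\eps$, such that
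$$
\Phi^-(\cdot,0)=u_0,\qquad\Phi^-(\cdot,1)=\Phi^+(\cdot,0),\qquad\Phi^+(\cdot,1)=u_1.
$$
\end{prop}

Let us first deduce theorem \ref{thm:main}. Fix $\eps'$ with $\size F<\eps'<\eps$, and a smooth function $\chi$ with compact support in $V$, equal to $1$ near $u_0(D)$. The set $u_1(D)-u_0(D)$ has measure zero because $2k<2n$. Choose a vector $v$ outside it, so that $u_0+v$ and $u_1$ have disjoint images. If $v$ is small enough, then:
\begin{itemize}
\item the flow of $z\mapsto\chi(z)\,\om(v,z)$ takes $u_0$ to $u_0+v$ and has size less than $\eps-\eps'$;
\item $F(x,t)+(1-t)v$ is a homotopy in $V$ from $u_0+v$ to $u_1$, of size less than $\eps'$.
\end{itemize}
Apply proposition \ref{prop:two} to this homotopy, and then lemma \ref{le:slide} to $\Phi^-$ and to $\Phi^+$, all with $\eps'$ in place of $\eps$. The concatenation of the three flows has compact support in $V$, takes $u_0$ to $u_1$, and has size less than $(\eps-\eps')+2\eps'<2\eps$. \hfill$\square$

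\medskip
\noindent{\it Proof of proposition \ref{prop:two}:} If $k=0$, the path $F$ has a connected open neighbourhood in $V$ of diameter less than $\eps$. Join the two points by an embedded arc in this neighbourhood, and cut the arc in two. From now on $k\geq1$.

\medskip
\noindent{\bf An immersed cylinder:} For $i=0,1$, extend $u_i$ to a symplectic embedding $E_i$ by lemma \ref{le:nbd}. Since $\R^{k+1}\subset\C^n$ is isotropic, $f_i(x,t):=E_i(x,t-i)$ is an isotropic embedding of a small convex neighbourhood of $D\times\{i\}$ in $\R^{k+1}$. It agrees with $F$ on $D\times\{i\}$. We choose three continuous maps on $\R^{k+1}$.
\begin{itemize}
\item A map $f$ to $\C^n$ that equals $f_i$ near $D\times\{i\}$ and is as close as we wish to $F$ on $Q$. To get it, extend $F$ continuously to $\R^{k+1}$ and interpolate linearly with $f_0,f_1$ very near $A$.
\item A map $G$ to the space $G^\iso(k+1,n)$ of isotropic $(k+1)$-frames in $\C^n$, equal to $df$ near $A$. This space is connected, since $\mathrm{Sp}(2n)$ acts transitively on it. So $df_0$ and $df_1$, whose domains are convex, are homotopic to the same constant, and $G$ exists by homotopy extension.
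\item A function $S$ with $dS=f^*\lambda$ near $A$. It exists because each $f_i^*\lambda$ is a closed form on a convex set.
\end{itemize}
Give $\C^n\times\R$ the contact structure $\xi=\ker(d\zeta-\lambda)$, where $\zeta$ is the last coordinate. The projection to $\C^n$ is an isomorphism on each contact hyperplane, and it matches their isotropic subspaces. So theorem \ref{thm:gromov} applies to $g=(f,S)$, the lift of $G$ to $\xi$, and $B=A$. Projecting the resulting immersion to $\C^n$ and restricting it to $Q$, we get an isotropic immersion $\Phi$ from $u_0$ to $u_1$, as $\cc^0$-close to $F$ as we wish. In particular we may assume that $\Phi(Q)\subset V$ and $\size\Phi<\eps$.

\medskip
\noindent{\bf General position:} We claim that after a small perturbation fixed on $A$, the immersion $\Phi$ is injective except that it identifies finitely many disjoint pairs $\{a_j,b_j\}$ of interior points of $Q$. This is the usual dimension count, and we check that isotropic perturbations suffice for it.

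Extend $\Phi$ to a symplectic immersion $E$ by lemma \ref{le:nbd}. Let $\ch$ be the finite-dimensional space of functions $t^2(1-t)^2P$, where $P$ is a real polynomial of degree at most $5$ on $\C^n=\R^{2n}$. For small $H\in\ch$, the map $\Phi_H:=E\circ\phi_H^1|_Q$ is an isotropic immersion into $V$ of size less than $\eps$, equal to $\Phi$ on $A$. The derivative of $H\mapsto\Phi_H(p)$ at $0$ is $H\mapsto dE(X_H(p))$. Let $p,p',p''\in Q$ be distinct, with $p\notin A$. The Hamiltonians
$$
t^2(1-t)^2\,|z-p'|^2\,|z-p''|^2\,\om(w,z-p),\qquad w\in\C^n,
$$
belong to $\ch$. Their vector fields vanish at $p'$ and $p''$, and take every value at $p$.

For $l=2,3$ and distinct points $p_1,\dots,p_l\in Q$, put
$$
\Delta_l(H,p_1,\dots,p_l):=\big(\Phi_H(p_i)-\Phi_H(p_l)\big)_{i<l}\in\R^{2n(l-1)}.
$$
The map $\Phi$ is injective on $A$. So at a zero of $\Delta_l$ with $H=0$, at most one of the $p_i$ lies in $A$. The others can be moved independently, as we just saw, so $\partial_H\Delta_l$ is onto. Moreover, as $\Phi$ is an immersion, there is $r>0$ such that for all small $H$, distinct points with the same image under $\Phi_H$ are at distance at least $r$. By compactness, $\partial_H\Delta_l$ is then onto at every zero with $H$ small.

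The parametric transversality theorem now gives a small $H$ such that, for $l=2,3$, zero is a regular value of $\Delta_l(H,\cdot)$ on every product of open faces of $Q$ (the interior counts as a face). Recall that $\dim Q\leq n$. Since $3n<4n$, there are no triple points. The zeros of $\Delta_2(H,\cdot)$ lie in products of dimension $2n$, so they are pairs of interior points, and they are isolated. They form a compact set, hence a finite one. Replacing $\Phi$ by $\Phi_H$ proves the claim.

\medskip
\noindent{\bf Cutting the cylinder:} Since $k\geq1$, we can arrange that all the points $a_j,b_j$ have distinct projections to $D$. It suffices to precompose $\Phi$ with a diffeomorphism of $Q$ supported in the interior, and so close to the identity that the size stays less than $\eps$. There is then a smooth function $\tau:D\to(0,1)$ whose graph passes strictly above every $a_j$ and strictly below every $b_j$. Neither of the sets $\{t\leq\tau(x)\}$ and $\{t\geq\tau(x)\}$ contains a pair $\{a_j,b_j\}$, so $\Phi$ is injective on each of them. Hence
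$$
\Phi^-(x,t):=\Phi\big(x,\,t\,\tau(x)\big),\qquad
\Phi^+(x,t):=\Phi\big(x,\,\tau(x)+t(1-\tau(x))\big)
$$
are isotropic embeddings of $Q$ into $V$ with the required ends. Their tracks are contained in those of $\Phi$, so both have size less than $\eps$. \hfill$\square$

\begin{rem}
The proof gives two refinements. First, the Hamiltonian generating $(\Psi^s)$ can be taken arbitrarily small in the uniform norm, because $v$ and $\delta$ are arbitrarily small (compare \cite{BHS18} for curves). Second, if $k\leq n-2$, then $2\dim Q<2n$ and the cylinder has no double points. A single application of lemma \ref{le:slide} then suffices, and theorem \ref{thm:main} holds with $\eps$ in place of $2\eps$.
\end{rem}

\end{document}
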